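\documentclass{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\arabic*., leftmargin=18pt}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Conj}{\operatorname{Conj}}
\newcommand{\As}{\operatorname{As}}
\newcommand{\Ab}{\operatorname{Ab}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\op}{\mathbin{\triangleleft}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
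\newtheorem*{cnj}{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{xmp}[thm]{Example}

\begin{document}

\title{Residual finiteness \\ and structure groups of quandles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every quandle $Q$ comes with a group $\operatorname{As}(Q)$, its structure group; for the quandle of a link, this is the link group. Bardakov, Singh and Singh conjectured that $\operatorname{As}(Q)$ is residually finite whenever $Q$ is finitely presented and residually finite. We disprove this conjecture in two ways. First, we compute the structure group of the symplectic quandle on the primitive vectors of $\mathbb{Z}^{2n}$, $n \geq 4$, and find Deligne's central extension of $\operatorname{Sp}(2n,\mathbb{Z})$ as a direct factor. Second, we build a finitely presented, residually finite, connected, involutory quandle whose structure group has unsolvable word problem. It follows that free products of finitely presented quandles preserve neither residual finiteness nor the solvability of the word problem.
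\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

A \emph{quandle} is a non-empty set $Q$ with a binary operation $\op$ modelled on conjugation in a group. Precisely, for all $p,q,r \in Q$:
\begin{enumerate}
\item $q \op q = q$;
\item the translation $R_q \colon p \mapsto p \op q$ is a bijection of $Q$;
\item $(p \op q) \op r = (p \op r) \op (q \op r)$.
\end{enumerate}
The translations generate the \emph{inner group} $\Inn(Q)$. The quandle is \emph{connected} if this group acts transitively, and \emph{involutory} if $R_q^2=\mathrm{id}$ for all $q$.

Joyce \cite{Joyce} and Matveev \cite{Matveev} attached to every oriented knot a quandle which determines it up to reversed mirror image. To extract information from this invariant, one maps it to finite quandles, that is, one colours the knot. A quandle is called \emph{residually finite} if any two of its elements can be told apart by a morphism to a finite quandle. All link quandles have this property \cite{BSS19,BSS20}. As for groups, a finitely presented residually finite quandle has solvable word problem \cite[Theorem 5.11]{BSS19}.

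We will keep two families of examples in mind:
\begin{enumerate}
\item the \emph{conjugation quandle} $\Conj(G)$ of a group $G$, where $a \op b = b^{-1}ab$;
\item the \emph{symplectic quandle} $X_n$ (cf.\ \cite{NavasNelson}), which is the set of primitive vectors of $\Z^{2n}$ with
\[x \op y \ =\ x + \langle x,y \rangle y,\]
where $\langle\, ,\rangle$ is the standard symplectic form.
\end{enumerate}

The passage from quandles back to groups is provided by the \emph{structure group}, also known as the \emph{associated} or \emph{enveloping group}:
\[\As(Q) \ = \ \langle \, e_q,\ q \in Q \ | \ e_{p \op q} = e_q^{-1} e_p e_q,\ p,q \in Q \, \rangle .\]
For the quandle of a link, one gets the fundamental group of its complement. This paper is about the following conjecture.

\begin{cnj}[Bardakov--Singh--Singh {\cite[Section 5]{BSS20}}]
If a quandle $Q$ is finitely presented and residually finite, then the group $\As(Q)$ is residually finite.
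\end{cnj}

The conjecture holds for finite quandles, free quandles and link quandles \cite{BSS20}, as well as for finitely generated quandles with abelian inner group and for the fundamental $n$-quandles of knots \cite{DSS}. Its main motivation comes from free products. By Gruenberg's theorem \cite{Gruenberg}, a free product of residually finite groups is residually finite. For quandles this was proved in \cite{BSS20} under the extra assumption that the structure groups of the factors are residually finite. The conjecture would remove this assumption for finitely presented factors.

\medskip
We show that the conjecture is false. Our running example is already a counterexample. Denote by $\widetilde{\Sp}(2n,\Z)$ the preimage of $\Sp(2n,\Z)$ in the universal cover of $\Sp(2n,\R)$. Deligne \cite{Deligne} proved that this group is not residually finite.

\begin{letterthm}\label{T:Symplectic}
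For $n \geq 4$, the quandle $X_n$ is finitely presented, connected and residually finite, and
\[\As(X_n) \ \cong \ \widetilde{\Sp}(2n,\Z) \times \Z.\]
In particular, $\As(X_n)$ is not residually finite.
\end{letterthm}

Here only a cyclic subgroup escapes the finite quotients, and the word problem of the structure group is still solvable. One might thus hope to save the algorithmic consequence of the conjecture. Our main result rules this out.

\begin{letterthm}\label{T:WordProblem}
For every finitely presented group $P$, there is a finitely presented, residually finite, connected, involutory quandle $Q$ such that the word problem of $P$ reduces to the word problem of $\As(Q)$. In particular, for some such quandle $Q$ the finitely presented group $\As(Q)$ has unsolvable word problem.
\end{letterthm}

The proof is independent of Deligne's theorem, and uses only classical combinatorial group theory. Finitely presented quandles with unsolvable word problem were constructed by Belk and McGrail \cite{BelkMcGrail}. In Theorem \ref{T:WordProblem} the word problem of the quandle itself is solvable.

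Finally, the extra assumption in the free product theorem of \cite{BSS20} turns out to be necessary.

\begin{letterthm}\label{T:FreeProduct}
Let $Q$ and $Q'$ be quandles.
\begin{enumerate}
\item The free product $Q * Q'$ is residually finite if and only if the quandles $Q$, $Q'$ and the groups $\As(Q)$, $\As(Q')$ all are.
\item If $Q$ and $Q'$ are finitely generated and $Q * Q'$ has solvable word problem, then so has $\As(Q)$.
\end{enumerate}
\end{letterthm}

These theorems and their proofs have the following consequences, where $\{p\}$ stands for the one-element quandle.
\begin{enumerate}
\item Gruenberg's theorem fails for finitely presented quandles: $X_4 * \{p\}$ is not residually finite (Corollary \ref{C:FreeProducts}).
\item In contrast with groups, the free product of two finitely presented quandles with solvable word problem can have unsolvable word problem, even if one factor is $\{p\}$ and the other is residually finite (Corollary \ref{C:FreeProducts}).
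\item Both failures persist for free products taken in the category of involutory quandles (Corollary \ref{C:Involutory}).
\item For a finitely presented residually finite quandle $Q$, the intersection of the finite-index subgroups of $\As(Q)$ need not be finitely generated (Proposition \ref{P:BigResidual}).
\end{enumerate}

\medskip
One mechanism lies behind both counterexamples. The finite quotients of a residually finite quandle $Q$ detect $\As(Q)$ only up to a central subgroup (Proposition \ref{P:Residual}). So we look for a group $E$ whose bad behaviour is confined to a central subgroup $Z$, and consider a quandle of cosets $H \backslash E$ with $Z \subseteq H$. The quandle forgets $Z$, but its structure group recovers it. To keep the quandle finitely presented, we need $E$ to be finitely presented and $H$ to be finitely generated. For Theorem \ref{T:WordProblem} this is the main difficulty, since $Z$ is then infinitely generated.

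Let us indicate the closest earlier work. Nosaka \cite{Nosaka} described the structure groups of symplectic quandles over fields in terms of universal central extensions, and the isomorphism of Theorem \ref{T:Symplectic} is an integral analogue of his computation. Deligne's group also shows that the non-abelian exterior square does not preserve residual finiteness; see \cite{RochaKochloukova}. Finitely presented groups with infinitely generated center go back to Abels \cite{Abels}, and Kharlampovich \cite{Kharlampovich} showed that the word problem can be unsolvable in finitely presented solvable groups. The way we derive infinitely many commutation relations from finitely many is in the spirit of Baumslag's embedding theorem for metabelian groups \cite{Baumslag}, and of the usual computations with Steinberg relations. Our source of undecidability is Mihailova's fibre product \cite{Mihailova}.

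\section{Structure groups as central extensions}\label{Sec:Central}

In this section we locate the part of $\As(Q)$ which finite quandles may miss, and set up a way to produce quandles from groups.

All actions are on the right. We write $a^g=g^{-1}ag$ and $[a,b]=a^{-1}b^{-1}ab$. The \emph{finite residual} $\Res(G)$ of a group $G$ is the intersection of its finite-index subgroups. A subgroup is \emph{separable} if it is an intersection of finite-index subgroups. Presentations of quandles may involve both $\op$ and the inverse operation $p \op^{-1} q = R_q^{-1}(p)$.

We recall some basic facts; see \cite{Joyce,Eisermann}. The rule $p \cdot e_q = p \op q$ defines an action of $\As(Q)$ on $Q$, hence a surjection $\psi \colon \As(Q) \twoheadrightarrow \Inn(Q)$. The defining relations give
\begin{equation}\label{E:Equivariance}
e_{q \cdot g} \ = \ e_q^{\,g} \qquad \text{ for all } q \in Q,\ g \in \As(Q).
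\end{equation}
Therefore an element acting trivially on $Q$ is central. The abelianisation $\Ab$ maps $\As(Q)$ onto the free abelian group on the set of $\Inn(Q)$-orbits of $Q$. The functor $\As$ is left adjoint to $\Conj$. So a presentation of $Q$ becomes a presentation of $\As(Q)$ when $\op$ is read as conjugation. In particular, $\As(Q)$ is finitely presented if $Q$ is, and $\As(Q*Q') \cong \As(Q) * \As(Q')$.

The first assertion below is from \cite{BSS19}. For the second one we pair the projection $\psi$ with the abelianisation, a device used in \cite{Lebed} for conjugation quandles.

\begin{prp}\label{P:Residual}
If a quandle $Q$ is residually finite, then so is the group $\Inn(Q)$. Moreover,
\[\Res(\As(Q)) \ \subseteq \ \Ker(\psi \times \Ab),\]
so the finite residual of $\As(Q)$ is central and lies in the derived subgroup.
\end{prp}

\begin{proof}
Let $g \in \Inn(Q)$ move some $q \in Q$. Choose a surjective morphism $f$ from $Q$ onto a finite quandle with $f(q \cdot g) \neq f(q)$. The action of $\Inn(Q)$ descends to the finite set $f(Q)$, and $g$ acts there non-trivially. Thus $\Inn(Q)$ is residually finite. A free abelian group is residually finite as well, so $\psi \times \Ab$ kills $\Res(\As(Q))$.
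\end{proof}

Our examples come from the coset construction of Joyce and Matveev.

\begin{dfn}
A triple $(E,H,a)$ is \emph{admissible} if $H$ is a subgroup of the group $E$, the element $a$ lies in the center of $H$, and the conjugates of $a$ generate $E$. Its \emph{coset quandle} $Q(E,H,a)$ is the set $H \backslash E$ with the operation
\[Hg \op Hh \ = \ H g\, a^h.\]
\end{dfn}

The operation is well defined since $H$ centralises $a$, and idempotent since $a \in H$. Right multiplication by any element of $E$ is an automorphism, and the other two axioms follow.

\begin{lmm}\label{L:Coset}
Let $(E,H,a)$ be an admissible triple, and put $Q=Q(E,H,a)$.
\begin{enumerate}
\item The quandle $Q$ is connected. It is involutory if $a^2=1$.
\item The assignment $e_{Hh} \mapsto a^h$ defines a surjection $\pi \colon \As(Q) \twoheadrightarrow E$. For any normal subgroup $Z$ of $E$ contained in $H$, the group $\pi^{-1}(Z)$ is central in $\As(Q)$. In particular, $\pi$ is a central extension.
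\item If $H$ is separable in $E$, then $Q$ is residually finite.
\item If $E$ is finitely presented and $H$ is finitely generated, then $Q$ is finitely presented.
\end{enumerate}
\end{lmm}

\begin{proof}
1. The translations of $Q$ are the right multiplications by the conjugates of $a$, and these conjugates generate $E$.

2. The map $Hh \mapsto a^h$ is a quandle morphism $Q \to \Conj(E)$ whose image generates $E$. This yields $\pi$, and $g \in \As(Q)$ acts on $Q$ as right multiplication by $\pi(g)$. The subgroup $Z$ acts trivially on $H \backslash E$, so $\pi^{-1}(Z)$ is central by \eqref{E:Equivariance}.

3. This is \cite[Proposition 3.4]{BSS20}. If $Hg \neq Hh$, choose a finite quotient $\overline{E}$ of $E$ in which $gh^{-1}$ falls outside the image $\overline{H}$ of $H$. The morphism $Q \to Q(\overline{E},\overline{H},\overline{a})$ separates $Hg$ from $Hh$.

4. Choose $h_0=1,h_1,\ldots,h_m \in E$ such that the elements $a^{h_i}$ generate $E$. Let $F$ be the free group on $t_0,\ldots,t_m$, and let $\rho \colon F \twoheadrightarrow E$ send $t_i$ to $a^{h_i}$. Pick a finite set $\RR$ normally generating $\Ker(\rho)$, a finite set $T \subset F$ such that $\rho(T)$ generates $H$, and elements $u_i \in F$ with $\rho(u_i)=h_i$.

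The group $F$ acts on any quandle with chosen elements $p_0,\ldots,p_m$, by letting $t_i$ act as $R_{p_i}$. Define $Q^\circ$ by generators $p_0,\ldots,p_m$ and the finitely many relations
\[p_i \cdot r = p_i \quad (r \in \RR), \qquad p_0 \cdot u_i = p_i, \qquad p_0 \cdot t = p_0 \quad (t \in T).\]
They hold in $Q$ for $p_i=Hh_i$, which gives an $F$-equivariant morphism $f \colon Q^\circ \to Q$.

Each $r \in \RR$ acts on $Q^\circ$ by an automorphism fixing the generators, hence trivially. So the action of $F$ factors through $E$. The union of the $F$-orbits of the $p_i$ is a subquandle, because the translation by $p_i \cdot u$ is the action of $t_i^{\,u}$. It is therefore all of $Q^\circ$, and by the second family of relations it is the single orbit of $p_0$. By the third family, $H$ fixes $p_0$. Thus $Hg \mapsto p_0 \cdot g$ is a well defined surjection $Q \to Q^\circ$. Its composition with $f$ is the identity of $Q$, so $f$ is an isomorphism.
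\end{proof}

\begin{xmp}\label{Ex:Symplectic}
Let $\Gamma=\Sp(2n,\Z)$ with $n \geq 2$, and let $T_y \in \Gamma$ be the transvection $x \mapsto x+\langle x,y \rangle y$. One has $T_y^{\,h}=T_{yh}$ for $h \in \Gamma$. It is classical that $\Gamma$ is finitely presented, acts transitively on $X_n$, and is generated by the $T_y$ with $y \in X_n$. Fix $v \in X_n$, and let $H$ be its stabiliser. Then $(\Gamma,H,T_v)$ is admissible, and $Hh \mapsto vh$ is an isomorphism
\[Q(\Gamma,H,T_v) \ \cong \ X_n.\]
The group $H$ is an extension of $\Sp(2n-2,\Z)$ by an integral Heisenberg group, hence is finitely generated. It is separable, since an inequality $vh \neq v$ survives reduction modulo a large integer. By Lemma \ref{L:Coset}, the quandle $X_n$ is finitely presented, connected and residually finite.
\end{xmp}

\section{Symplectic structure groups as direct products}\label{Sec:Symplectic}

We now prove Theorem \ref{T:Symplectic}. Keep the notations of Example \ref{Ex:Symplectic}, and put $\widetilde{\Gamma}=\widetilde{\Sp}(2n,\Z)$. Since the fundamental group of $\Sp(2n,\R)$ is $\Z$, there is a central extension
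\begin{equation}\label{E:Deligne}
0 \ \to \ \Z \ \to \ \widetilde{\Gamma} \ \to \ \Gamma \ \to \ 1.
\end{equation}
We need two known facts about it.

\begin{thm}\label{T:Known}
Let $n \geq 4$.
\begin{enumerate}
\item The group $\Gamma$ is perfect, and \eqref{E:Deligne} is its universal central extension; see \cite[Section 5]{Gilmer} or \cite{FunarPitsch}.
\item Every finite-index subgroup of $\widetilde{\Gamma}$ contains the central subgroup $2\Z$; see \cite{Deligne} or \cite[Theorem 1.2]{FunarPitsch}.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{T:Symplectic}]
The assertions about the quandle $X_n$ were checked in Example \ref{Ex:Symplectic}.

For $y \in X_n$, the maps $x \mapsto x+s\langle x,y \rangle y$, $s \in [0,1]$, form a path from $1$ to $T_y$ in $\Sp(2n,\R)$. Lift it to the universal cover, starting at $1$, and let $\widetilde{T}_y \in \widetilde{\Gamma}$ be the endpoint. Conjugation by $h \in \Gamma$ takes the path for $y$ to the path for $yh$. Hence conjugation by any lift of $h$ takes $\widetilde{T}_y$ to $\widetilde{T}_{yh}$. In particular,
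\[\widetilde{T}_y^{-1}\, \widetilde{T}_x\, \widetilde{T}_y \ = \ \widetilde{T}_{x \op y}.\]
So $e_y \mapsto \widetilde{T}_y$ defines a group morphism $\widetilde{\pi} \colon \As(X_n) \to \widetilde{\Gamma}$, which lifts $\pi \colon \As(X_n) \to \Gamma$.

By Lemma \ref{L:Coset}, $\pi$ is a central extension. The universal property of \eqref{E:Deligne} then gives a morphism $\sigma \colon \widetilde{\Gamma} \to \As(X_n)$ over $\Gamma$, and its uniqueness clause gives $\widetilde{\pi} \circ \sigma=\mathrm{id}$. The subgroup $\Ker(\widetilde{\pi}) \subseteq \Ker(\pi)$ is central, so
\[\As(X_n) \ \cong \ \widetilde{\Gamma} \times \Ker(\widetilde{\pi}).\]
Now abelianise. The group $\widetilde{\Gamma}$ is perfect, as is any universal central extension, and $X_n$ has a single orbit. Therefore $\Ker(\widetilde{\pi}) \cong \Z$. The last assertion follows from the second part of Theorem \ref{T:Known}.
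\end{proof}

\section{Double cosets as central elements}\label{Sec:DoubleCosets}

This section contains the group theory behind Theorem \ref{T:WordProblem}. Starting from a group $G$ and two subgroups $\Delta$, $\Delta'$, we build an admissible triple $(E,H,a)$ in which $H$ contains a central subgroup of $E$ with a basis indexed by the double cosets $\Delta' g \Delta$.

Consider the right $G$-sets $\Omega=\Delta \backslash G$ and $\Omega'=\Delta' \backslash G$, with base points $o=\Delta$ and $o'=\Delta'$. Write $\OO(\omega,\omega')$ for the $G$-orbit of $(\omega,\omega') \in \Omega \times \Omega'$. Thus
\begin{equation}\label{E:DoubleCosets}
\OO(o,o'g) = \OO(o,o'h) \quad \Longleftrightarrow \quad h \in \Delta' g \Delta.
\end{equation}
Let $Z$ be the $\F$-vector space with these orbits as a basis.

Let $V=\F^3$, with basis $v_1,v_2,v_3$, and let $V'$ be its dual, with dual basis $v'_1,v'_2,v'_3$. The simple group $K=\GL_3(\F)$ acts on $V$ and $V'$, preserving the pairing $\langle\, , \rangle$. It contains the group $S_3$ of permutation matrices. Put
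\[M=\F[\Omega] \otimes V, \qquad M'=\F[\Omega'] \otimes V',\]
and define a bilinear map $b \colon M \times M' \to Z$ by
\[b(\omega \otimes v,\ \omega' \otimes v') \ = \ \langle v,v' \rangle\, \OO(\omega,\omega').\]

Two groups act on $M$ and $M'$. The first one is $A=G^3 \rtimes S_3$, where $S_3$ permutes the three factors $G_1,G_2,G_3$ of $G^3$. The second one is $B=G \times K$. On $M$ the actions are given by
\begin{align*}
(\omega \otimes v_i) \cdot (g_1,g_2,g_3) \ &= \ \omega g_i \otimes v_i,\\
(\omega \otimes v) \cdot (g,\kappa) \ &= \ \omega g \otimes v\kappa,
\end{align*}
with $S_3 \subset A$ permuting the $v_i$. The same formulas are used on $M'$. Both actions preserve $b$. The group $C=G \times S_3$ is a subgroup of $B$, and also of $A$ via the diagonal embedding $G \to G^3$. The two actions agree on $C$. Hence they combine into an action of the amalgam
\[L \ = \ A *_C B.\]
Note that $L$ is generated by $G^3$ and $K$.

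Let $N$ be the Heisenberg-type group $M \times M' \times Z$ with the product
\[(m_1,m_1',z_1)(m_2,m_2',z_2) \ = \ \bigl(m_1+m_2,\ m_1'+m_2',\ z_1+z_2+b(m_1,m_2')\bigr).\]
We view $M$, $M'$ and $Z$ as subgroups of $N$, so that $[m,m']=b(m,m')$. Since $b$ is invariant, $L$ acts on $N$ by automorphisms, fixing $Z$ pointwise. Finally, put
\[E \ = \ N \rtimes L.\]
The subgroup $Z$ is central in $E$, and $E$ is generated by $L$ together with
\[x=o \otimes v_1, \qquad y=o' \otimes v'_1.\]

The groups $A$ and $B$ have complementary roles. The first one moves points of $\Omega$ and $\Omega'$ independently in different coordinates, and the second one mixes the coordinates. Together they turn a few commutation relations into all the others, however many double cosets there are.

\begin{prp}\label{P:FinPres}
If $G$ is finitely presented and $\Delta$, $\Delta'$ are finitely generated, then $E$ is finitely presented.
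\end{prp}

\begin{proof}
The group $L$ is finitely presented, since $A$ and $B$ are and $C$ is finitely generated. Let $E^\circ$ be obtained from $L$ by adding two generators $x,y$ and the three families of relations (R1)--(R3) below. The first one is:
\begin{enumerate}[label=(R\arabic*), leftmargin=32pt]
\item $x^2=y^2=1$; \ $x$ commutes with $\Delta \times G \times G \subseteq G^3$ and with $\Stab_K(v_1)$; \ $y$~commutes with $\Delta' \times G \times G \subseteq G^3$ and with $\Stab_K(v'_1)$.
\end{enumerate}
These amount to finitely many relations. They imply that $x$ commutes with $\Delta \times \Stab_K(v_1) \subseteq B$, which is the stabiliser of $(o,v_1)$ for the transitive action of $B$ on $\Omega \times (V \setminus \{0\})$. So we can define
\[x(og,\,v_1\kappa) \ = \ x^{(g,\kappa)} \quad \text{ for } (g,\kappa) \in B, \qquad x(\omega,0)=1.\]
The elements $y(\omega',v')$ are defined in the same way. The remaining relations are:
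\begin{enumerate}[label=(R\arabic*), leftmargin=32pt, start=2]
\item $x(o,v_1)\,x(o,v_2)=x(o,v_1+v_2)$, \ and \ $y(o',v'_1)\,y(o',v'_2)=y(o',v'_1+v'_2)$;
\item $[x(o,v_1),\,y(o',v'_2)]=1$.
\end{enumerate}
All these relations hold in $E$, whence a morphism $E^\circ \to E$. We construct its inverse in four steps.

\smallskip
\emph{Step 1: the action of $L$.} In $E^\circ$ we have
\begin{equation}\label{E:Action}
x(\omega,v)^{(g,\kappa)} = x(\omega g,v\kappa), \qquad x(\omega,v_i)^{(g_1,g_2,g_3)} = x(\omega g_i,v_i).
\end{equation}
The first formula holds by definition. For the second one with $i=1$, write $\omega=og$. Since $x$ commutes with $G_2 \times G_3$,
\[x(og,v_1)^{(g_1,g_2,g_3)} = x^{(gg_1,\,gg_2,\,gg_3)} = x^{(gg_1,\,gg_1,\,gg_1)} = x(ogg_1,v_1).\]
The cases $i=2,3$ follow by conjugating with $S_3$. The same formulas hold for $y$.

\smallskip
\emph{Step 2: the subgroups $M$ and $M'$.} Two distinct non-zero vectors of $V$ are linearly independent, so $K$ acts transitively on ordered pairs of such vectors. Conjugating (R2) by $B$, and using $x^2=1$, we get
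\[x(\omega,u)\,x(\omega,v) \ = \ x(\omega,u+v) \qquad \text{ for all } \omega \in \Omega,\ u,v \in V.\]
In particular, $x(o,v_1)$ commutes with $x(o,v_2)$. Conjugating by $G^3$, we see that $x(\omega,v_1)$ commutes with $x(\eta,v_2)$ for all $\omega,\eta \in \Omega$. Conjugating next by $K$, we see that $x(\omega,u)$ commutes with $x(\eta,v)$ whenever $u \neq v$. This extends to $u=v$, because a non-zero vector $v$ is a sum of two vectors different from $v$.

Hence $\omega \otimes v \mapsto x(\omega,v)$ defines a group morphism $\xi \colon M \to E^\circ$, which is $L$-equivariant by \eqref{E:Action}. In the same way one gets $\xi' \colon M' \to E^\circ$.

\smallskip
\emph{Step 3: the subgroup $Z$.} Conjugating (R3) by $G^3$ gives $[x(\omega,v_1),y(\omega',v'_2)]=1$ for all $\omega$ and $\omega'$. The group $K$ acts transitively on the pairs of non-zero elements $v \in V$, $v' \in V'$ with $\langle v,v' \rangle=0$. Therefore
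\begin{equation}\label{E:Orthogonal}
[x(\omega,v),\,y(\omega',v')]=1 \qquad \text{ whenever } \langle v,v' \rangle=0.
\end{equation}

Fix $\omega$ and $\omega'$, and put $x_i=x(\omega,v_i)$, $y_i=y(\omega',v'_i)$, $z_i=[x_i,y_i]$. For $i \neq j$, the elements $x_i,y_i$ commute with $x_j,y_j$, by Step 2 and \eqref{E:Orthogonal}. Since $\langle v_i+v_j,\,v'_i+v'_j \rangle=0$ in $\F$, relation \eqref{E:Orthogonal} also gives
\[1 \ = \ [x_ix_j,\,y_iy_j] \ = \ z_iz_j.\]
From $z_1z_2=z_1z_3=z_2z_3=1$ we deduce that $z_1=z_2=z_3$, and that this element has square $1$. Denote it by $z(\omega,\omega')$.

We claim that $z(\omega,\omega')$ is central in $E^\circ$. Given $j$, choose $i \neq j$. Both $x_i$ and $y_i$ commute with $G_j$, with all the $x(\eta,v_j)$, and with all the $y(\eta',v'_j)$. Hence so does $z(\omega,\omega')=z_i$. As $j$ was arbitrary, $z(\omega,\omega')$ commutes with $G^3$, $\xi(M)$ and $\xi'(M')$. It follows that $\xi(M)$ and $\xi'(M')$ generate a nilpotent group of class at most $2$, since the commutators of its generators $x(\omega,v_i)$, $y(\omega',v'_j)$ are central in it. In such a group the commutator is bimultiplicative, so
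\begin{equation}\label{E:Bilinear}
[x(\omega,v),\,y(\omega',v')] \ = \ z(\omega,\omega')^{\langle v,v' \rangle}.
\end{equation}
For $\kappa \in K$, this yields
\[z(\omega,\omega')^\kappa \ = \ [x(\omega,v_1\kappa),\,y(\omega',v'_1\kappa)] \ = \ z(\omega,\omega').\]
Since $G^3$, $K$, $x$ and $y$ generate $E^\circ$, the claim follows.

By \eqref{E:Action} and centrality, $z(\omega g,\omega' g)=z(\omega,\omega')^{(g,g,g)}=z(\omega,\omega')$ for all $g \in G$. So $\OO(\omega,\omega') \mapsto z(\omega,\omega')$ defines a morphism $\zeta \colon Z \to E^\circ$ with central image. By \eqref{E:Bilinear},
\[[\xi(m),\,\xi'(m')] \ = \ \zeta(b(m,m')) \qquad \text{ for all } m \in M,\ m' \in M'.\]

\smallskip
\emph{Step 4: the inverse map.} By the last formula, $(m,m',z) \mapsto \xi'(m')\,\xi(m)\,\zeta(z)$ is a group morphism $N \to E^\circ$. It is $L$-equivariant, so together with the natural map $L \to E^\circ$ it defines a morphism $E \to E^\circ$. Its compositions with $E^\circ \to E$, in either order, fix $L$, $x$ and $y$. Hence $E^\circ \cong E$.
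\end{proof}

We now complete $E$ to an admissible triple. Let $a \in S_3$ be the transposition $(2\,3)$, and let $H$ be the subgroup of $E$ generated by $x$, $y$, $G_1$ and $a$. Put
\[M_1=\F[\Omega] \otimes v_1, \qquad M'_1=\F[\Omega'] \otimes v'_1.\]
The $G_1$-conjugates of $x$ and $y$ generate $M_1$ and $M'_1$ respectively, and their commutators generate $Z$. The element $a$ commutes with $x$, $y$ and $G_1$. Therefore
\begin{equation}\label{E:H}
H \ = \ \{\, (m,m',z)\,\ell \ | \ m \in M_1,\ m' \in M'_1,\ z \in Z,\ \ell \in G_1 \times \langle a \rangle \,\}.
\end{equation}
So $H$ contains $Z$, the element $a$ is central in $H$, and $H$ is finitely generated if $G$ is.

\begin{lmm}\label{L:Admissible}
If $G$ is perfect, then the triple $(E,H,a)$ is admissible.
\end{lmm}

\begin{proof}
It remains to show that the quotient of $E$ by the normal closure of $a$ is trivial. In this quotient the simple group $K$ dies, and so does $S_3$. The groups $G_1,G_2,G_3$ then have the same image. This image is abelian since $G_1$ and $G_2$ commute, and hence trivial since $G$ is perfect. Thus $L$ dies. The three elements in the first relation of (R2) are conjugate to $x$ under $K$, so this relation becomes $x^2=x$. Hence $x$ dies, and so does $y$ for the same reason.
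\end{proof}

\begin{lmm}\label{L:Separable}
If $G$ is residually finite and $\Delta$, $\Delta'$ are separable in $G$, then $H$ is separable in $E$.
\end{lmm}

\begin{proof}
Let $\overline{G}$ be a finite quotient of $G$. Apply the construction of this section to $\overline{G}$ and the images of $\Delta$ and $\Delta'$, and mark the resulting objects with bars. The projections $G \to \overline{G}$, $\Omega \to \overline{\Omega}$ and $\Omega' \to \overline{\Omega}{}'$ induce a morphism $E \to \overline{E}$, sending $H$ into $\overline{H}$. The group $\overline{N}$ is finite, and $\overline{L}$ is an amalgam of finite groups, hence is virtually free \cite{Serre}. So $\overline{E}$ is virtually free, and in particular residually finite. Its subgroup $\overline{H}$ is finite, hence separable.

It thus suffices, given $e=(m,m',z)\,\ell \notin H$, to find $\overline{G}$ such that $\overline{e} \notin \overline{H}$. By \eqref{E:H}, one of the following cases occurs.

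\emph{Case 1: $m \notin M_1$ or $m' \notin M'_1$.} Say $m \notin M_1$. Only finitely many points of $\Omega$ appear in $m$. Since $\Delta$ is separable, we can choose $\overline{G}$ so that they remain distinct in $\overline{\Omega}$. Then $\overline{m} \notin \overline{M}_1$.

\emph{Case 2: $\ell \in A$ and $\ell \notin G_1 \times \langle a \rangle$.} Write $\ell=(g_1,g_2,g_3)\sigma$, where either $\sigma \notin \langle a \rangle$ or $(g_2,g_3) \neq (1,1)$. Since $G$ is residually finite, this remains true in a suitable $\overline{G}$. As $\overline{A}$ embeds into $\overline{L}$, we get $\overline{\ell} \notin \overline{G}_1 \times \langle a \rangle$.

\emph{Case 3: $\ell \notin A$.} Write $\ell=\ell_1 \cdots \ell_r$, with factors taken alternately from $A \setminus C$ and $B \setminus C$. At least one of them lies in $B \setminus C$. A factor from $B \setminus C$ has its $K$-component outside $S_3$, so it stays outside $\overline{C}$ for any $\overline{G}$. A factor from $A \setminus C$ has the form $(g_1,g_2,g_3)\sigma$ with the $g_i$ not all equal. Choose $\overline{G}$ so that all these finitely many factors stay outside $\overline{C}$. The normal form theorem for amalgams \cite{Serre} then gives $\overline{\ell} \notin \overline{A}$.

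In each case $\overline{e} \notin \overline{H}$, by the description \eqref{E:H} of $\overline{H}$.
\end{proof}

\section{The word problem}\label{Sec:WP}

We are ready to transfer double cosets from the center of $E$ to the center of a structure group.

\begin{thm}\label{T:DoubleCosets}
Let $G$ be a finitely presented, perfect, residually finite group, and let $\Delta,\Delta'$ be finitely generated separable subgroups. Let $(E,H,a)$ be the triple from Section \ref{Sec:DoubleCosets}, and put $Q=Q(E,H,a)$.
\begin{enumerate}
\item The quandle $Q$ is finitely presented, residually finite, connected and involutory.
\item Let $\widetilde{x},\widetilde{y} \in \As(Q)$ be lifts of $x,y$ along $\pi$. For $g \in G$, let $\widetilde{g}$ be a lift of $(g,1,1) \in G_1$. Then the element
\[c(g) \ = \ [\,\widetilde{x},\ \widetilde{y}^{\;\widetilde{g}}\,] \ \in \ \As(Q)\]
is central and independent of the lifts. Moreover, for $g,h \in G$,
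\[c(g)=c(h) \quad \Longleftrightarrow \quad \pi(c(g))=\pi(c(h)) \quad \Longleftrightarrow \quad h \in \Delta' g \Delta.\]
\end{enumerate}
\end{thm}

\begin{proof}
The first part follows from Lemma \ref{L:Coset}, whose assumptions were checked in Proposition \ref{P:FinPres} and Lemmas \ref{L:Admissible} and \ref{L:Separable}.

Since $\pi$ is a central extension, the commutator of lifts of two elements of $E$ depends only on these elements. Let $c(\omega,\omega')$ be the commutator of lifts of $\omega \otimes v_1$ and $\omega' \otimes v'_1$, so that $c(g)=c(o,o'g)$. One has
\[\pi(c(\omega,\omega')) \ = \ \OO(\omega,\omega') \ \in \ Z.\]
The subgroup $Z$ is normal in $E$ and lies in $H$. By Lemma \ref{L:Coset}, the element $c(\omega,\omega')$ is thus central in $\As(Q)$. Consequently,
\[c(\omega g,\omega' g) \ = \ c(\omega,\omega')^{\widetilde{g}} \ = \ c(\omega,\omega') \qquad \text{ for all } g \in G.\]
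So two elements $c(\omega,\omega')$ coincide if the corresponding orbits do. If the orbits differ, then even their images under $\pi$ differ. We conclude by \eqref{E:DoubleCosets}.
\end{proof}

It remains to encode an arbitrary word problem in double cosets. We use Mihailova's construction \cite{Mihailova}, replacing her subgroup by the graph of a map onto it in order to gain separability.

\begin{lmm}\label{L:Mihailova}
Let $P=\langle \Sigma \,|\, \RR \rangle$ be a finitely presented group, and let $F$ be the free group on $\Sigma$. There exist $G,\Delta,\Delta'$ as in Theorem \ref{T:DoubleCosets}, and a morphism $F \to G$, $w \mapsto g_w$, such that
\[g_{w'} \in \Delta' g_w \Delta \quad \Longleftrightarrow \quad w=w' \text{ in } P.\]
\end{lmm}

\begin{proof}
Let $W=A_5 * A_5$ be the free product of two alternating groups, and put $G=W^3$. The group $W$ is finitely presented, perfect, and contains a non-abelian free subgroup of finite index. Hence $G$ is finitely presented, perfect and residually finite.

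Choose a finite-index free subgroup $U$ of $W$ of rank at least $\#\Sigma+\#\RR$. Label distinct elements of a basis of $U$ by the letters $s \in \Sigma$ and by symbols $t_r$, $r \in \RR$. This makes $F$ a subgroup of $U$. Define $\alpha,\beta \colon U \to F$ by
\[\alpha(s)=\beta(s)=s, \qquad \alpha(t_r)=r, \qquad \beta(t_r)=1,\]
and let both maps kill the other basis elements. Put
\[\Delta=\{\,(u,\alpha(u),\beta(u)) \ | \ u \in U\,\}, \qquad \Delta'=U \times \{1\} \times \{1\}, \qquad g_w=(1,w,1).\]
The subgroups $\Delta$ and $\Delta'$ are finitely generated retracts of $U^3$. A retract of a residually finite group is separable: if $e$ differs from its image $\rho(e)$ under the retraction $\rho$, take a finite quotient $\varphi$ distinguishing them; then $\varphi \times (\varphi \circ \rho)$ sends the retract into the diagonal, and $e$ outside it. Since $U^3$ has finite index in $G$, both $\Delta$ and $\Delta'$ are separable in $G$.

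Now $g_{w'} \in \Delta' g_w \Delta$ if and only if some $u \in U$ satisfies $\alpha(u)=w^{-1}w'$ and $\beta(u)=1$. If such a $u$ exists, then $w=w'$ in $P$, because $\alpha$ and $\beta$ induce the same morphism $U \to P$. Conversely, if $w^{-1}w'=\prod_i f_i^{-1} r_i^{\pm 1} f_i$ with $f_i \in F$ and $r_i \in \RR$, then $u=\prod_i f_i^{-1} t_{r_i}^{\pm 1} f_i$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:WordProblem}]
Apply Theorem \ref{T:DoubleCosets} to the data from Lemma \ref{L:Mihailova}. This gives a quandle $Q$ with all the announced properties, and $\As(Q)$ is finitely presented since $Q$ is. For $w \in F$, put
\[c_w \ = \ c(g_w)\,c(1)^{-1} \ \in \ \As(Q).\]
Then
\begin{equation}\label{E:Reduction}
c_w=1 \quad \Longleftrightarrow \quad \pi(c_w)=1 \quad \Longleftrightarrow \quad w=1 \text{ in } P.
\end{equation}
Fix words in the generators of $\As(Q)$ representing $\widetilde{x}$, $\widetilde{y}$, and the lifts $\widetilde{g}_s$ for $s \in \Sigma$. A word for $c_w$ is obtained from $w$ by substitution. So \eqref{E:Reduction} reduces the word problem of $P$ to that of $\As(Q)$. By the Novikov--Boone theorem \cite{LyndonSchupp}, one can choose $P$ with unsolvable word problem.
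\end{proof}

A finitely presented group with unsolvable word problem is not residually finite \cite{LyndonSchupp}, so this disproves the conjecture a second time. The failure of residual finiteness can also be seen directly, and on a large scale.

\begin{prp}\label{P:BigResidual}
In the above construction, suppose that $P$ is infinite and has no non-trivial finite quotients (take, e.g., Higman's group \cite{Higman}). Then $\Res(\As(Q))$ contains all the elements $c_w$, and is not finitely generated.
\end{prp}

\begin{proof}
Let $\varphi$ be a morphism from $\As(Q)$ to a finite group. The words $f \in F$ such that $(g_f,1,1) \in \pi(\Ker(\varphi))$ form a normal subgroup $F_\varphi$ of finite index in $F$. By the assumption on $P$, it surjects onto $P$. So any $w \in F$ can be written as $w=uf$, with $u$ trivial in $P$ and $f \in F_\varphi$. Choose the lift $\widetilde{g}_f$ in $\Ker(\varphi)$, and take $\widetilde{g}_u\widetilde{g}_f$ as the lift $\widetilde{g}_w$. Then $\varphi(c_w)=\varphi(c_u)$, and $c_u=1$ by \eqref{E:Reduction}. Hence $c_w \in \Res(\As(Q))$.

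By Theorem \ref{T:DoubleCosets} and Lemma \ref{L:Mihailova}, distinct elements of $P$ give distinct elements $\pi(c_w) \in Z$. These generate an infinite abelian group of exponent $2$, which is not finitely generated. The group $\Res(\As(Q))$ is abelian by Proposition \ref{P:Residual}, so it cannot be finitely generated either.
\end{proof}

\section{Free products}\label{Sec:Free}

The central elements constructed above act trivially on $Q$. In this section we show that they become visible as soon as one more generator is freely added to the quandle. Recall that the \emph{free product} $Q*Q'$ is the coproduct in the category of quandles; it is presented by the disjoint union of presentations of $Q$ and $Q'$. The group $\As(Q)$ acts on it through the inclusion $\As(Q) \hookrightarrow \As(Q)*\As(Q') \cong \As(Q*Q')$.

\begin{lmm}\label{L:FreeAction}
For $p \in Q'$ and $g \in \As(Q)$, one has $p \cdot g=p$ in $Q*Q'$ if and only if $g=1$.
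\end{lmm}

\begin{proof}
If $p \cdot g=p$, then $e_p^{\,g}=e_p$ in $\As(Q)*\As(Q')$ by \eqref{E:Equivariance}. The element $e_p \in \As(Q')$ is non-trivial, as one sees in the abelianisation. The normal form in a free product of groups then forces $g=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:FreeProduct}]
1. The ``if'' part is \cite[Theorem 4.3]{BSS20}. Conversely, let $Q*Q'$ be residually finite. Constant maps are quandle morphisms, so $Q$ is a retract of $Q*Q'$, and is thus residually finite. By Lemma \ref{L:FreeAction}, the group $\As(Q)$ embeds into $\Inn(Q*Q')$, which is residually finite by Proposition \ref{P:Residual}. The same argument applies to $Q'$.

2. Let $q_1,\ldots,q_m$ generate $Q$, and fix a generator $p$ of $Q'$. The $e_{q_i}$ generate $\As(Q)$. By Lemma \ref{L:FreeAction}, a word $e_{q_{i_1}}^{\varepsilon_1} \cdots e_{q_{i_k}}^{\varepsilon_k}$, with $\varepsilon_j=\pm 1$, is trivial in $\As(Q)$ if and only if
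\[(\cdots(p \op^{\varepsilon_1} q_{i_1}) \cdots ) \op^{\varepsilon_k} q_{i_k} \ = \ p \qquad \text{ in } Q*Q'. \qedhere\]
\end{proof}

Together with Theorems \ref{T:Symplectic} and \ref{T:WordProblem}, this yields

\begin{crl}\label{C:FreeProducts}
\begin{enumerate}
\item For $n \geq 4$, the quandle $X_n*\{p\}$ is not residually finite, although both factors are finitely presented and residually finite.
\item There is a finitely presented residually finite quandle $Q$ such that $Q*\{p\}$ has unsolvable word problem. The word problem of both factors is solvable.
\end{enumerate}
\end{crl}

Involutory quandles have their own coproduct $Q *_2 Q'$. It is the quotient of $Q*Q'$ by the relations $(q \op r) \op r=q$, which it suffices to impose on the generators. In particular, it is finitely presented if both factors are. Passing to this smaller category does not help.

\begin{crl}\label{C:Involutory}
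There is a finitely presented residually finite involutory quandle $Q$ such that $Q *_2 \{p\}$ has unsolvable word problem, and hence is not residually finite.
\end{crl}

\begin{proof}
Take the quandle $Q=Q(E,H,a)$ from the proof of Theorem \ref{T:WordProblem}, for a group $P$ with unsolvable word problem. We show that $p \cdot c_w=p$ in $Q *_2 \{p\}$ if and only if $w=1$ in $P$.

If $w=1$ in $P$, then $c_w=1$ by \eqref{E:Reduction}. Otherwise $\pi(c_w) \neq 1$. Consider the free product of groups $E * \langle t \,|\, t^2=1 \rangle$. Its involutions form an involutory quandle under conjugation. So $Hh \mapsto a^h$ and $p \mapsto t$ define a morphism from $Q *_2 \{p\}$ to this quandle. It sends $p \cdot c_w$ to $t^{\pi(c_w)}$, which differs from $t$.
\end{proof}

\end{document}
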